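\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\epsilon{\varepsilon}
\def\wto{\rightharpoonup}
\def\cH{\mathcal H}
\def\cHw{\overline{\mathcal H}^{\,w}}
\def\cHcw{\overline{\mathcal H_c}^{\,w}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cav}{Cav}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1. #2.}\ }

\title[Lower semicontinuity below $n-1$]{A short proof of lower semicontinuity\\
in Nonlinear Elasticity below $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell, Dole\v{z}alov\'a and Hencl showed that a Neohookean energy is lower
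semicontinuous on the class of weak limits of $W^{1,p}$ homeomorphisms whenever
$p>\lfloor n/2\rfloor$. We give a short proof of their theorem from textbook
tools. In particular, the earlier theorems on the injectivity and the orientation
of weak limits are not assumed; what is needed from both follows from one blow-up
lemma. The argument also covers the model with cavities.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the existence of energy minimizing deformations in Nonlinear
Elasticity. Let $\Omega\subseteq\rn$, $n\geq2$, be a bounded domain. To a
deformation $f\in W^{1,p}(\Omega,\rn)$ with Jacobian $J_f=\det Df$ we assign the
Neohookean energy
$$
E(f):=\int_\Omega\bigl(|Df|^p+\varphi(J_f)\bigr)\,dx,
$$
where $\varphi\colon(0,\infty)\to(0,\infty)$ is convex and
\begin{equation}\label{phi}
\lim_{t\to0+}\varphi(t)=\infty,\qquad \lim_{t\to\infty}\frac{\varphi(t)}{t}=\infty .
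\end{equation}
Only deformations with $J_f>0$ a.e.\ are admitted, so we put $\varphi(t):=\infty$
for $t\leq0$.

The direct method applies once the Jacobian is known to be weakly continuous on the
admissible class. For large $p$ this goes back to Ball \cite{Ball}. M\"uller and
Spector \cite{MS} treated $p>n-1$ by means of the $(INV)$ condition, and the case
$p=n-1$ was studied in \cite{CDL} and \cite{DHMo}, among others. For $p<n-1$ an
example of Mal\'y \cite{M} shows that weak continuity can fail even along
diffeomorphisms. Campbell, Dole\v{z}alov\'a and Hencl \cite{CDH} discovered that it
is restored, for all $p>\lfloor n/2\rfloor$, if the homeomorphisms have fixed
boundary values and bounded energy.

Their setting is as follows. Fix $f_0\in W^{1,p}(\Omega,\rn)$ with $E(f_0)<\infty$
which is a homeomorphism of $\overline\Omega$ into $\rn$ and satisfies the Lusin
$(N)$ condition, i.e., maps null sets to null sets. Fix also $C>E(f_0)$. Let $\cH$
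be the set of all $g\in W^{1,p}(\Omega,\rn)$ which are homeomorphisms of
$\overline\Omega$ into $\rn$, satisfy $(N)$ and agree with $f_0$ on
$\partial\Omega$, and let
$$
\cHw:=\bigl\{f:\ g_k\wto f\text{ in }W^{1,p}(\Omega,\rn)\text{ for some }
g_k\in\cH\text{ with }E(g_k)\leq C\bigr\}.
$$
Our aim is a simpler proof of their main result, \cite[Theorem 1.1]{CDH}.

\begin{thm}\label{main}
Let $n\geq2$ and $\lfloor\frac n2\rfloor<p<\infty$. If $f_k\in\cHw$ and
$f_k\wto f$ in $W^{1,p}(\Omega,\rn)$, then $f\in\cHw$, $J_{f_k}\wto J_f$ in
$L^1(\Omega)$ and
$$
E(f)\leq\liminf_{k\to\infty}E(f_k).
$$
Moreover, $E$ has a minimizer in $\cHw$.
\end{thm}

The additional hypothesis $|f_0(\partial\Omega)|=0$ of \cite{CDH} will not be needed.

The proof in \cite{CDH} rests on two substantial theorems about weak limits of
homeomorphisms. One, by Hencl and Onninen \cite{HO}, says that $J_f\geq0$ a.e. The
other, by Bouchala, Hencl and Zhu \cite{BHZ}, gives injectivity a.e.\ and has to be
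modified in \cite{CDH}. They are combined with uniform estimates for the measures of
images and preimages, and with two arguments by contradiction that determine
$\lim_k|f_k(B)|$ for balls $B$. We quote none of these results, and we make two
simplifications.

First, injectivity and orientation are obtained together, and pointwise, from one
blow-up lemma. We never have to find two sets of positive measure with the same
image, or to make $Df$ almost constant on them. Nor do we need to know how a
homeomorphism acts on linking numbers: the sign of $J_f(x)$ is found by shrinking
a link to the point $x$. Second, all the comparisons of measures are replaced by one
identity. The weak limit $\theta$ of the Jacobians satisfies
$$
\int_{f^{-1}(F)}\theta\,dx=|F\cap f_0(\Omega)| ,
$$
and together with the area formula this forces $\theta=J_f$.

Several ideas are borrowed. Linking spheres of dimension at most
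$\lfloor n/2\rfloor$ were brought into the subject by Hencl and Mal\'y \cite{HM};
see \cite{P} for a recent application in $BV$. Goldstein and Haj\l{}asz \cite{GH}
present this method for a single homeomorphism through blow-up and Morrey's
embedding. That a failure of injectivity would link the images of two unlinked
spheres is the idea of \cite{BHZ}, and our Theorem \ref{link} is essentially the
case $p>\lfloor n/2\rfloor$ of \cite{HO} and \cite{BHZ}. Passing to the limit in
the change of variables formula is a familiar device, cf.\ \cite{MS} and \cite{HMC}.

The paper \cite{CDH} also contains a model with cavities. Let $\cH_c$ consist of
those $g\in W^{1,p}(\Omega,\rn)$ which satisfy $(N)$, agree with $f_0$ on
$\partial\Omega$ and map $\overline\Omega\setminus\Cav(g)$ homeomorphically onto
$f_0(\overline\Omega)\setminus A(g)$.\footnote{In \cite{CDH} the target is written
as $\overline{g(\Omega)}\setminus A(g)$. We read it as above, in accordance with
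the proofs there.} Here $\Cav(g)=\{x_1,\dots,x_j\}\subseteq\Omega$, and $A(g)$ is
a union of $j$ disjoint compact connected subsets of $f_0(\Omega)$, each with
positive measure and with boundary of finite $(n-1)$-dimensional measure. For fixed
$a>0$ put
$$
E_c(g):=E(g)+aP(A(g),\rn),
$$
where $P$ is the perimeter. Define $\cHcw$ like $\cHw$, with $\cH_c$ and $E_c$ in
place of $\cH$ and $E$. In the last section, which is not needed for
Theorem \ref{main}, we recover \cite[Theorem 1.2]{CDH}.

\begin{thm}\label{cavity}
Let $n\geq2$ and $\lfloor\frac n2\rfloor<p<\infty$. For each $f\in\cHcw$ there is
a set $A(f)$ such that $\chi_{A(g_k)}\to\chi_{A(f)}$ in $L^1(\rn)$ whenever
$g_k\in\cH_c$, $E_c(g_k)\leq C$ and $g_k\wto f$. With $E_c(f)$ defined by this set,
Theorem \ref{main} holds for $\cHcw$ and $E_c$.
\end{thm}

\section{Preliminaries}

Throughout, $m:=\lfloor n/2\rfloor<p<\infty$ and $\Omega':=f_0(\Omega)$. We write
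$B_r:=B(0,r)\subseteq\rn$, and $\|L\|$ is the operator norm of a matrix $L$. For
each Sobolev mapping we fix a Borel representative, the continuous one if it exists.

\subsection{Sobolev mappings}
Let $g\in W^{1,p}(\Omega,\rn)$. We call $x\in\Omega$ a \emph{regular point} of $g$
if the mappings $\xi\mapsto(g(x+r\xi)-g(x))/r$ converge to $\xi\mapsto Dg(x)\xi$ in
$W^{1,p}(B_R,\rn)$ as $r\to0+$, for every $R>0$. Almost every point is regular.
This follows from the Lebesgue differentiation theorem for $Dg$, the
$L^1$-differentiability of $g$ a.e.\ \cite[Section 6.1]{EG} and the Poincar\'e
inequality.

We use the area formula in the following form, see \cite{Ha}. There is a null set
$N_g$ such that for every measurable $A\subseteq\Omega\setminus N_g$ the set $g(A)$
is measurable and
\begin{equation}\label{area}
\int_A\psi(g(x))\,|J_g(x)|\,dx=\int_{\rn}\psi(y)\,\#\bigl(A\cap g^{-1}(y)\bigr)\,dy
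\end{equation}
for all Borel $\psi\geq0$. If $g$ satisfies $(N)$, one can take $N_g=\emptyset$.

\subsection{Lower semicontinuity}
Since $\varphi$ is nonnegative, convex and lower semicontinuous on $\er$, the
functional $\theta\mapsto\int_\Omega\varphi(\theta)$ is convex and, by Fatou's
lemma, lower semicontinuous on $L^1(\Omega)$. Hence it is weakly lower
semicontinuous, and so is $g\mapsto\int_\Omega|Dg|^p$ on $W^{1,p}(\Omega,\rn)$. By
\eqref{phi}, a family on which $\int_\Omega\varphi(\theta)$ is bounded is
equiintegrable, and thus relatively weakly compact in $L^1(\Omega)$ by the
Dunford--Pettis theorem. We also recall that the weak topology on a weakly compact
subset of a separable Banach space is metrizable \cite[Theorem V.6.3]{DS}.

\subsection{Degree and linking number}
Let $g\colon\overline\Omega\to\rn$ be continuous and injective, and let
$y\notin g(\partial\Omega)$. Then $\deg(g,\Omega,y)=\pm1$ if $y\in g(\Omega)$, and
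$\deg(g,\Omega,y)=0$ otherwise \cite{FG}. The degree depends only on the boundary
values, so
\begin{equation}\label{onto}
g(\Omega)=\Omega'\quad\text{for every }g\in\cH .
\end{equation}

Write $\rn=\er^m\times\er\times\er^{n-1-m}$ and consider the spheres
$$
S_1:=\{(u,t,0):|u|^2+t^2=1\},\qquad S_2:=\{(0,s,v):(s-1)^2+|v|^2=1\}.
$$
Their dimensions are $m$ and $n-1-m\leq m$, so both are less than $p$. The set
$S:=S_1\cup S_2$ lies in $\overline{B_2}$ and carries the surface measure of each
sphere. (If $n=2$, then $S_2$ consists of two points, with the counting measure and
with opposite orientations.) For $\xi=(u,t,0)\in S_1$ and $\eta=(0,s,v)\in S_2$ we have
\begin{equation}\label{far}
|\xi-\eta|^2=1+2s(1-t)\geq1 .
\end{equation}

A \emph{link} is a continuous $h\colon S\to\rn$ with $h(S_1)\cap h(S_2)=\emptyset$.
Its \emph{linking number} $\lk(h)$ is the degree \cite[Chapter 5]{Hi} of
$$
G_h\colon S_1\times S_2\to\mathbb S^{n-1},\qquad
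G_h(\xi,\eta):=\frac{h(\xi)-h(\eta)}{|h(\xi)-h(\eta)|}.
$$
It does not change under homotopies through links, or when $h$ is replaced by
$(h-y)/r$ with $y\in\rn$ and $r>0$. The map $G_{\id}$ takes the value $e:=(0,1,0)$
only at $(\xi,\eta)=(e,0)$, where its differential $(u,v)\mapsto(u,0,-v)$ is
injective. So we can choose the orientations to have $\lk(\id)=1$.

If $L$ is an invertible matrix and $h\colon S\to\rn$ is continuous, then
\begin{equation}\label{near}
\max_{\xi\in S}|h(\xi)-L\xi|<\frac1{2\|L^{-1}\|}\quad\Longrightarrow\quad
\lk(h)=\sgn\det L .
\end{equation}
Indeed, by \eqref{far} the linear homotopy from $h$ to $L$ consists of links.
Further, $G_L$ is $G_{\id}$ followed by the diffeomorphism
$\omega\mapsto L\omega/|L\omega|$ of $\mathbb S^{n-1}$, whose degree is $\sgn\det L$.

\section{Weak limits of homeomorphisms}

We first show that near a regular point of the limit, the mappings $f_k$ are
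uniformly close to an affine mapping on suitable small copies of $S$.

\begin{lemma}\label{blowup}
Let $f_k\wto f$ in $W^{1,p}(\Omega,\rn)$, let $x$ be a regular point of $f$, let
$M$ be an invertible matrix and let $\epsilon>0$. Then for every sufficiently small
$r>0$ and all $k\geq k_0(r)$ there is a set of $z\in B_1$ of positive measure for which
$$
\operatorname*{ess\,sup}_{\xi\in S}
\Bigl|\frac{f_k\bigl(x+rM(\xi+z)\bigr)-f(x)}{r}-Df(x)M\xi\Bigr|<\epsilon .
$$
\end{lemma}

\begin{proof}
For $w\in W^{1,p}(B_3,\rn)$ define the seminorm
$$
[w]:=\Bigl(\int_{B_1}\|w(\cdot+z)\|_{L^\infty(S)}^p\,dz\Bigr)^{1/p}.
$$
By Fubini's theorem it does not depend on the representative of $w$. Both spheres
have dimension less than $p$, so $W^{1,p}(S)$ embeds compactly into $C(S)$. Hence
(Ehrling's lemma) for each $\tau>0$ there is $C_\tau$ such that
$$
\|w(\cdot+z)\|_{L^\infty(S)}^p\leq
\int_S\bigl(\tau|Dw(\xi+z)|^p+C_\tau|w(\xi+z)|^p\bigr)\,d\xi
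$$
for smooth $w$ and $z\in B_1$. We integrate over $z$ and obtain, with $c$ the total
measure of $S$,
\begin{equation}\label{ehrling}
[w]^p\leq c\int_{B_3}\bigl(\tau|Dw|^p+C_\tau|w|^p\bigr).
\end{equation}
By approximation and Fatou's lemma this holds for all $w\in W^{1,p}(B_3,\rn)$. If
$w_k\wto0$, then $\|Dw_k\|_p$ is bounded and $\|w_k\|_p\to0$. As $\tau$ is
arbitrary, \eqref{ehrling} gives $[w_k]\to0$.

Now put $L:=Df(x)M$ and, for small $r$ and $\xi\in B_3$,
$$
g_{k,r}(\xi):=\frac{f_k(x+rM\xi)-f(x)}r,\qquad g_r(\xi):=\frac{f(x+rM\xi)-f(x)}r .
$$
For fixed $r$ we have $g_{k,r}\wto g_r$, so $[g_{k,r}-g_r]\to0$. Since $x$ is
regular, $[g_r-L]\to0$ as $r\to0+$. Choose $\delta\in(0,1)$ with
$\delta\|L\|<\epsilon/2$. For small $r$ and $k\geq k_0(r)$ we then have
$[g_{k,r}-L]^p<(\epsilon/2)^p|B_\delta|$. Hence
$\|(g_{k,r}-L)(\cdot+z)\|_{L^\infty(S)}<\epsilon/2$ for all $z$ in a subset of
$B_\delta$ of positive measure. As $|Lz|<\epsilon/2$, these $z$ have the required
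property.
\end{proof}

\begin{thm}\label{link}
Let $f_k\in W^{1,p}(\Omega,\rn)$ be continuous and injective with $J_{f_k}>0$ a.e.,
and let $f_k\wto f$ in $W^{1,p}(\Omega,\rn)$. Then there is a null set $N$ such that
on $R:=\{J_f\neq0\}\setminus N$ the mapping $f$ is injective and $J_f>0$.
\end{thm}

\begin{proof}
Choose $N$ so that every $x\in\Omega\setminus N$ is a regular point of $f$ and of
all $f_k$, and $J_{f_k}(x)>0$ for all $k$. As the $f_k$ are continuous, the
essential supremum in Lemma \ref{blowup} is a maximum.

\step{1}{Show that $f$ is injective on $R$}
Suppose that $x,y\in R$ are distinct and $f(x)=f(y)$. We apply Lemma \ref{blowup}
with $\epsilon=\frac12$ twice: at $x$ with $M:=Df(x)^{-1}$, and at $y$ with
$M':=Df(y)^{-1}$. We use the same $r$ and $k$ at both points, with $r$ so small that
the ellipsoids $U:=x+rMB_3$ and $V:=y+rM'B_3$ are disjoint subsets of $\Omega$. This
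gives $z,z'\in B_1$ such that
$$
\gamma(\xi):=\begin{cases}x+rM(\xi+z),&\xi\in S_1,\\ y+rM'(\xi+z'),&\xi\in S_2,\end{cases}
\qquad\text{satisfies}\qquad
\max_{\xi\in S}\Bigl|\frac{f_k(\gamma(\xi))-f(x)}r-\xi\Bigr|<\frac12 .
$$
So $\lk(f_k\circ\gamma)=1$ by \eqref{near}. On the other hand, contract
$\gamma|_{S_1}$ to a point in $U$ and $\gamma|_{S_2}$ to a point in $V$. Since $f_k$
is injective, this deforms $f_k\circ\gamma$ through links to a link $h$ with $G_h$
constant. Thus $\lk(f_k\circ\gamma)=0$, a contradiction.

\step{2}{Show that $J_f>0$ on $R$}
Let $x\in R$. For $0<3r<\dist(x,\partial\Omega)$ and $z\in B_1$, the mapping
$\xi\mapsto f_k(x+r(\xi+z))$ is a link, because $f_k$ is injective. By homotopy
invariance its linking number $\lambda_k$ does not depend on $r$ and $z$.
Lemma \ref{blowup} with $M=I$ and \eqref{near} show that
$$
\lambda_k=\sgn J_f(x)\quad\text{for all large }k.
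$$
The same argument applied to the constant sequence $f_k,f_k,\dots$ shows that
$\lambda_k=\sgn J_{f_k}(x)=1$ for every $k$. Hence $J_f(x)>0$.
\end{proof}

\begin{thm}\label{jac}
Let $f_k\in\cH$ and $E(f_k)\leq C$. If $f_k\wto f$ in $W^{1,p}(\Omega,\rn)$ and
$J_{f_k}\wto\theta$ in $L^1(\Omega)$, then $\theta=J_f$ a.e.
\end{thm}

\begin{proof}
\step{1}{Pass to the limit in the change of variables}
Lower semicontinuity gives $\int_\Omega\varphi(\theta)\leq C$, so $\theta>0$ a.e.
After passing to a subsequence we have $f_k\to f$ a.e. Let $\psi\in C_c(\rn)$. By
\eqref{area} and \eqref{onto},
\begin{equation}\label{change}
\int_\Omega\psi(f_k)\,J_{f_k}\,dx=\int_{\Omega'}\psi\,dy .
\end{equation}
The functions $\psi(f_k)$ are uniformly bounded and converge a.e., and the $J_{f_k}$
are equiintegrable. By Egorov's theorem,
$\int_\Omega(\psi(f_k)-\psi(f))J_{f_k}\to0$. Hence
$\int_\Omega\psi(f)\,\theta\,dx=\int_{\Omega'}\psi\,dy$ for all such $\psi$, which
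means that
\begin{equation}\label{push}
\int_{f^{-1}(F)}\theta\,dx=|F\cap\Omega'|
\end{equation}
for all Borel sets $F\subseteq\rn$. Since $\theta>0$ a.e., it follows that
$f(x)\in\Omega'$ for a.e.\ $x$, and that preimages of null sets are null. In
particular, \eqref{push} holds for all measurable $F$.

\step{2}{Compare with the area formula}
The set $\Omega_0:=f^{-1}(\Omega')\setminus N_f$ has full measure in $\Omega$. For
measurable $A\subseteq\Omega_0$, \eqref{push} and \eqref{area} give
\begin{equation}\label{chain}
\int_A\theta\leq\int_{f^{-1}(f(A))}\theta=|f(A)|\leq\int_A|J_f| .
\end{equation}
Thus $|J_f|\geq\theta>0$ a.e., and the set $R$ from Theorem \ref{link} has full
measure. If $A\subseteq\Omega_0\cap R$, then the injectivity of $f$ on $R$ turns
both inequalities in \eqref{chain} into equalities. So $\theta=|J_f|=J_f$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
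Let $\Gamma$ be the weak closure of
$$
\{(g,J_g):\ g\in\cH,\ E(g)\leq C\}\subseteq W^{1,p}(\Omega,\rn)\times L^1(\Omega).
$$
By \eqref{onto} and the energy bound, the first components are bounded in the
reflexive space $W^{1,p}(\Omega,\rn)$ and the second ones are equiintegrable. Hence
$\Gamma$ is compact and metrizable in the weak topology. Each of its points is
therefore the limit of a sequence $(g_k,J_{g_k})$ from the set above, and by
Theorem \ref{jac} it equals $(f,J_f)$ for some $f\in\cHw$. Conversely, by
compactness every $f\in\cHw$ is the first component of a point of $\Gamma$. Thus
$$
\Gamma=\{(f,J_f):\ f\in\cHw\}.
$$
Now let $f_k\in\cHw$ and $f_k\wto f$. Every cluster point of $(f_k,J_{f_k})$ in the
compact set $\Gamma$ has first component $f$, and so it equals $(f,J_f)$. Hence
$f\in\cHw$ and $J_{f_k}\wto J_f$. The lower semicontinuity of the two terms of $E$
gives $E(f)\leq\liminf_kE(f_k)$. Finally, $\cHw$ contains $f_0$ and is weakly
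sequentially compact, being the projection of $\Gamma$. So $E$ has a minimizer there.
\end{proof}

\section{The model with cavities}

The only new issue is that the homotopies must avoid the points where cavities open.

\begin{lemma}\label{punctures}
The conclusion of Theorem \ref{link} holds if $f_k\in\cH_c$, $J_{f_k}>0$ a.e.\ and
$f_k\wto f$ in $W^{1,p}(\Omega,\rn)$.
\end{lemma}

\begin{proof}
We add the finite sets $\Cav(f_k)$ to $N$ and follow the proof of
Theorem \ref{link}. Lemma \ref{blowup} provides a set of $z$ of positive measure, so
we may always discard a null set of $z$.

In Step 1, choose $z$ and $z'$ so that $\Cav(f_k)$ meets neither $\gamma(S_1)$ nor
the flat disc spanned by $\gamma(S_2)$, whose dimension is $n-m<n$. Contract only
$\gamma|_{S_2}$, inside this disc. For the resulting link $h$, the map $G_h$ does
not depend on $\eta$. It is thus unchanged by a reflection of $S_2$, which reverses
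the orientation. So its degree is zero, and we reach the same contradiction.

In Step 2, fix $k$ and let $\lambda(r,z)$ be the linking number of
$\xi\mapsto f_k(x+r(\xi+z))$, defined whenever $x+r(S+z)$ misses $\Cav(f_k)$. If $r$
is so small that $B(x,3r)$ misses $\Cav(f_k)$, then $\lambda(r,z)=1$ as before. It
is therefore enough to show that, for a.e.\ $z$, the number $\lambda(r,z)$ does not
depend on $r$. A point $q$ lies on $x+r(S_i+z)$ for some $r>0$ only if $z$ belongs to
$\bigcup_{r>0}\bigl((q-x)/r-S_i\bigr)$, a set of dimension at most $\dim S_i+1$. For
$n\geq3$ this set is null, and homotopy invariance finishes the proof.

For $n=2$ the same applies to $S_2$, but the nested circles $x+r(S_1+z)$ may meet
$\Cav(f_k)$ for finitely many $r$. Let $r_0$ be such a value, write
$x+r_0(S_2+z)=\{y_1,y_2\}$ and identify $\er^2$ with $\mathbb C$. For $r\neq r_0$
close to $r_0$, the number $\lambda(r,z)$ is, up to a fixed sign, the winding
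number about $0$ of
$$
\Phi:=\frac{f_k-f_k(y_1)}{f_k-f_k(y_2)}
$$
along $x+r(S_1+z)$. Its jump at $r_0$ is thus, up to sign, the sum of the winding
numbers of $\Phi$ along small circles $\sigma$ around the points of $\Cav(f_k)$ that
are crossed. We can move $y_1$ to $y_2$ within $\Omega\setminus(\Cav(f_k)\cup\sigma)$.
This deforms $\Phi|_\sigma$ to the constant $1$ without creating zeros. Hence all
these winding numbers vanish and there is no jump.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cavity}]
Let $\Gamma$ be the closure of
$$
\{(g,J_g,\chi_{A(g)}):\ g\in\cH_c,\ E_c(g)\leq C\}
\subseteq W^{1,p}(\Omega,\rn)\times L^1(\Omega)\times L^1(\rn),
$$
with the weak topology in the first two factors and the norm topology in the third.
The sets $A(g)$ lie in $\Omega'$ and have bounded perimeters. So their characteristic
functions are relatively compact in $L^1(\rn)$, and the perimeter is lower
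semicontinuous under this convergence \cite[Section 3.3]{AFP}. As before, $\Gamma$ is
compact and metrizable.

Let $(f,\theta,\chi_A)\in\Gamma$ be the limit of $(g_k,J_{g_k},\chi_{A(g_k)})$, where
$g_k\in\cH_c$ and $E_c(g_k)\leq C$. Then \eqref{change} holds for $g_k$ with
$\Omega'\setminus A(g_k)$ in place of $\Omega'$. Hence \eqref{push} holds with
$\Omega'\setminus A$ in place of $\Omega'$. The rest of the proof of
Theorem \ref{jac}, with the same replacement and with Lemma \ref{punctures}, gives
$\theta=J_f$. Consequently
$$
|F\cap(\Omega'\setminus A)|=\int_{f^{-1}(F)}J_f\quad\text{for all Borel }F,
$$
so $f$ determines $A=:A(f)$ up to a null set. Therefore
$$
\Gamma=\{(f,J_f,\chi_{A(f)}):\ f\in\cHcw\}.
$$
If $f_k\in\cHcw$ and $f_k\wto f$, the compactness of $\Gamma$ now gives
$f\in\cHcw$, $J_{f_k}\wto J_f$ and $\chi_{A(f_k)}\to\chi_{A(f)}$ in $L^1(\rn)$. All
three terms of $E_c$ are lower semicontinuous along such a sequence, and $\cHcw$ is
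nonempty and weakly sequentially compact. This proves the theorem.
\end{proof}

\end{document}
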